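# EXACT DECAY RATES FOR TANDEM AND PRIORITY QUEUES WITH GAUSSIAN INPUTS

Claude

*Autonomous unpublished manuscript*

This paper studies overflow in the second queue of a tandem fed by $n$ Gaussian sources. Mandjes and van Uitert bounded the decay rate of the overflow probability from below and gave a condition for their bound to be exact. For inputs with a completely monotone correlation structure we identify the shape of the most probable path, and we show that their necessary condition for exactness is also sufficient. For fractional Brownian motion, where their bound falls short, we compute the decay rate for all Hurst parameters and all service rates, in terms of one incomplete beta function and at most two scalar equations. We also show that the next term of the log-probability is then of exact order $n^{1/(2+2H)}$. The same computation yields the busy-period constant of fractional Brownian storage and the decay rate of a priority queue.

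**1. Introduction.** A queue reshapes the traffic that passes through it. The second of two queues in series is therefore not a Gaussian queue, even if the network input is Gaussian. Its overflow imposes a continuum of constraints on the input, which makes the decay rate $J$ of the overflow probability hard to compute.

Mandjes and van Uitert [11] obtained a lower bound on $J$ by keeping two of these constraints. Their main theorem says that the bound is exact if the first server is fast, or if a certain inequality between two functions holds on a whole interval. They checked this inequality numerically in examples and derived a local necessary condition for it. For fractional Brownian motion (fBm) the local condition fails. Zubeldia and Mandjes [14] extended the bound and the tightness conditions to acyclic networks.

The closest work on the exact value is [8, 9]. Mandjes, Mannersalo, Norros and van Uitert [9] developed a theory of infinite intersections and found the shape of the most probable busy period of fBm. With this theory, Mandjes, Mannersalo and Norros [8] determined the most probable tandem path for fBm and for integrated Ornstein–Uhlenbeck input. The resulting decay rate is numerically involved, and they proposed an approximation. To our knowledge, no formula in terms of classical functions was available, either for $J$ or for the busy-period constant of Norros [13].

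We prove three things.

1. For completely monotone correlations, the most probable path meets its constraints at one end point and on at most one interval (Theorem 3.4). The local condition of [11] is necessary and sufficient for tightness (Theorem 3.5). This class contains all M/G/∞ examples of [11], and fBm with $H>1/2$.
2. For fBm we find $J$ without any tightness hypothesis (Theorem 4.2). We also find the busy-period constant (Theorem 4.3) and the decay rate of a priority queue (Theorem 5.1).
3. For fBm we find the order of the correction to the exponential decay (Theorem 4.4). We do not identify its constant.

We use the known duality between most probable paths and measures [1, 9], and M. Riesz's balayage onto an interval [2, 6]. A related explicit measure, for fBm above a constant level on a fixed interval, appears in Hashorva and Novikov [5]. Refined asymptotics for infima over a fixed set are studied in [3]; in Theorem 4.4 we claim novelty only for the queueing statement.

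Section 2 contains the model and the duality. Section 3 treats completely monotone correlations, Section 4 treats fBm, and Section 5 the priority queue. Two computational lemmas are proved in the Appendix.

**2. Model and preliminaries.** This section reduces the computation of $J$ to the search for a measure.

2.1. *Tandem model.* The sources are i.i.d. copies of a centered continuous Gaussian process $A$ with stationary increments and $A(0)=0$. Its variance function $v$ is positive on $(0,\infty)$ and is $o(t^\alpha)$ at infinity for some $\alpha<2$. We extend $v$ to an even function. The service rates are $nc_1>nc_2>0$. After reversing time, the stationary content $Q_{2,n}$ of the second queue is distributed as $nQ(A/\sqrt n)$, where
$$Q(f):=\sup_{t\ge0}(f(t)-c_2t)-\sup_{s\ge0}(f(s)-c_1s).$$
Fix $b>0$ and put $t_0:=b/(c_1-c_2)$. Then $Q(f)\ge b$ if and only if, for some $t\ge t_0$,
$$f(t)-f(s)\ge \ell(s):=b+c_2t-c_1s\qquad\text{for all }s\in[0,t].\tag{1}$$

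Let $R$ be the reproducing kernel Hilbert space of $A$, and let $I(f)=\frac12\|f\|^2$ on $R$. Write $J(t)$ for the minimum of $I$ subject to (1). By Lemma 2.4, Theorem 3.1 and Lemma A.1 of [11],
$$J:=-\lim_{n\to\infty}\frac1n\log\mathbb P(Q_{2,n}>nb)=\inf_{t>t_0}J(t)=\inf_{t\ge t_0}J(t).$$

2.2. *Multipliers.* Let $\Lambda\ge0$ be a measure on $[0,t]$ with finite mass $\theta$. Put $\mu:=\theta\delta_t-\Lambda$ and $f_\Lambda(x):=\operatorname{Cov}(A(x),\int A\,d\mu)$. Then
$$\langle f,f_\Lambda\rangle=\int f\,d\mu,\qquad \|f_\Lambda\|^2=-\frac12\iint v(x-u)\,\mu(dx)\mu(du).$$
The *slack* of $f_\Lambda$ in (1) is
$$w(s):=f_\Lambda(t)-f_\Lambda(s)-\ell(s)=\text{const}+c_1s+\frac12\int v(s-u)\,\mu(du).\tag{2}$$
We call $\Lambda$ a *multiplier* if $w\ge0$ on $[0,t]$ and $\int w\,d\Lambda=0$. The next lemma is a version of the duality in [1, 9].

LEMMA 2.1. *If $\Lambda$ is a multiplier, then $f_\Lambda$ is the unique minimizer in $J(t)$. A multiplier exists for every $t>t_0$. Hence*
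$$J=\inf_{t>t_0}\max_\pi\frac{(\int\ell\,d\pi)_+^2}{2\operatorname{Var}\int(A(t)-A(s))\,\pi(ds)},$$
*where $\pi$ runs over the probability measures on $[0,t]$ and $0/0:=0$.*

PROOF. If $f$ satisfies (1), then $\langle f,f_\Lambda\rangle\ge\int\ell\,d\Lambda=\|f_\Lambda\|^2$. Thus $\|f\|^2\ge\|f_\Lambda\|^2+\|f-f_\Lambda\|^2$.

Existence follows from the Lagrange multiplier theorem ([7], Section 8.3) once some $f\in R$ satisfies (1) strictly. Use the spectral representation $v(x)=\int(1-\cos\lambda x)M(d\lambda)$. The function
$$f(s)=\int(\cos\lambda(t-s)-\cos\lambda t)\min(\lambda^2,1)\,M(d\lambda)$$
lies in $R$, and $f(t)>f(s)$ for $s<t$ because $v(t-s)>0$. Since $\ell(t)<0$, a large multiple of $f$ will do.

By Cauchy–Schwarz each quotient is at most $J(t)$, and $\pi=\Lambda/\theta$ gives equality. □

The bound of [11] is $J\ge\inf_t\sup_s\Upsilon(s,t)$, where $\Upsilon(s,t)$ is the minimum of $I$ under the constraints (1) at $0$ and $s$ only. It amounts to restricting $\pi$ to $\{0,s\}$.

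**3. Analysis.** In this section we find the support of the multiplier and decide when two points suffice.

ASSUMPTION 3.1. *We have $v(t)=2\int_0^t(t-x)r(x)\,dx$, where $r(x)=\int_{(0,\infty)}e^{-\lambda x}m(d\lambda)$ for a nonzero measure $m\ge0$.*

For fBm with $H>1/2$, $r(x)=H(2H-1)x^{2H-2}$. For M/G/∞ input with session length $L$, $r(x)$ is proportional to $\int_x^\infty\mathbb P(L>u)\,du$. So the exponential, hyperexponential and Pareto examples of [11] are covered.

3.1. *Shape of the most probable path.* Under Assumption 3.1 the slack is $C^1$. Outside the support of $\mu$,
$$w''(x)=\theta r(|t-x|)-\int r(|x-u|)\,\Lambda(du).$$

LEMMA 3.2. *Let $\Lambda\ne0$ be a finite measure on $[0,t)$. On any open subinterval of $(0,t)$ with zero $\Lambda$-measure, $w''$ is quasi-concave. Between the support of $\Lambda$ and $t$ it is strictly increasing.*

PROOF. The last claim holds because $r$ is strictly decreasing. On the subinterval,
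$$w''(x)=\int\big(e^{\lambda x}P(\lambda)-e^{-\lambda x}N(\lambda)\big)\,m(d\lambda),$$
where $N(\lambda)=\int_{u<x}e^{\lambda u}\Lambda(du)\ge0$ and $P(\lambda)=\theta e^{-\lambda t}-\int_{u>x}e^{-\lambda u}\Lambda(du)$ do not depend on $x$. Since $e^{\lambda t}P(\lambda)$ is nonincreasing, there is $\lambda_0\in[0,\infty]$ with $P\ge0$ on $(0,\lambda_0)$ and $P\le0$ on $(\lambda_0,\infty)$.

Take $x_1<x_2<x_3$ in the subinterval and put $E(\lambda)=e^{\lambda x_2}-\alpha e^{\lambda x_1}-(1-\alpha)e^{\lambda x_3}$. For $\alpha\in(0,1]$ the function $e^{-\lambda x_2}E(\lambda)$ is concave and vanishes at $0$. Choose $\alpha$ so that it also vanishes at $\lambda_0$. (Take a double zero if $\lambda_0=0$, and $\alpha=1$ if $\lambda_0=\infty$.) Then $E\ge0$ on $(0,\lambda_0)$ and $E\le0$ elsewhere. Hence
$$w''(x_2)-\alpha w''(x_1)-(1-\alpha)w''(x_3)=\int\big(E(\lambda)P(\lambda)-E(-\lambda)N(\lambda)\big)m(d\lambda)\ge0.\qquad□$$

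LEMMA 3.3. *Let $\Lambda\neq0$ be concentrated on $\{0\}\cup[s_1,s_2]$, with $0<s_1\le s_2<t$. Suppose that $w=w'=0$ on $[s_1,s_2]$ and that $w(0)$, $w''(s_1-)$ and $w''(s_2+)$ are nonnegative. Then $w\ge0$ on $[0,t]$.*

PROOF. On $(s_2,t)$, $w''$ increases from a nonnegative value, so $w\ge0$ there. If $w''(x)\ge0$ for some $x\in(0,s_1)$, quasi-concavity gives $w''\ge0$ on $(x,s_1)$. Thus, for some $x_0$, $w$ is concave on $[0,x_0]$ and convex on $[x_0,s_1]$. Convexity gives $w\ge0$ on the second interval, and concavity then gives it on the first. □

THEOREM 3.4. *Under Assumption 3.1, let $t>t_0$ and let $\Lambda$ be a multiplier. Then $\Lambda(\{0\})>0$. The set $K=\{s\in[0,t]:w(s)=0\}$ equals $\{0\}$ or $\{0\}\cup[s_1,s_2]$, with $0<s_1\le s_2<t$.*

PROOF. Note that $w(t)>0$, that $\Lambda\ne0$ is supported on $K$, and that $w'=0$ on $K\cap(0,t)$. We may assume that the last set is nonempty.

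Suppose that $x_1<x_2$ lie in it and that $w>0$ between them. Then $w''$ is positive at points of $(x_1,x_2)$ arbitrarily close to either end. By Lemma 3.2 it is positive throughout, which contradicts $w'(x_1)=w'(x_2)$. So $K\cap(0,t)$ is an interval, with right end $s_2<t$.

On $(s_2,t)$, $w''$ is increasing and is positive at points arbitrarily close to $s_2$. Hence $w'(t)>0$. Since $v'$ is odd and $\mu$ has mass zero, (2) gives $\int w'\,d\mu=0$. This reads
$$\theta w'(t)=\Lambda(\{0\})\,w'(0).$$
Therefore $\Lambda(\{0\})>0$ and $w'(0)>0$, so $0$ is an isolated point of $K$. □

In the second case, the most probable path is thus the path of least norm with $f(t)=b+c_2t$ and $f(s)=c_1s$ on $[s_1,s_2]$.

3.2. *Tightness of the lower bound.* Fix $t>t_0$, and let $s^\star\in(0,t)$ maximize $\Upsilon(\cdot,t)$. Let $\eta\delta_0+\nu\delta_{s^\star}$ be the multiplier of the problem with two constraints. If $\nu=0$, the minimizer under the constraint at $0$ alone satisfies every constraint, and $J(t)=\Upsilon(s^\star,t)$.

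THEOREM 3.5. *Under Assumption 3.1, if $\nu>0$, then $J(t)=\Upsilon(s^\star,t)$ if and only if*
$$(\eta+\nu)\,r(t-s^\star)\ \ge\ \eta\,r(s^\star)+\nu\,r(0+).\tag{3}$$

PROOF. Let $\Lambda_s=\eta\delta_0+\nu\delta_s$, and let $w$ be the slack for $\Lambda_{s^\star}$. Then $w(s^\star)=0$ and $w(0)\ge0$. By weak duality,
$$\int\ell\,d\Lambda_s-\tfrac12\|f_{\Lambda_s}\|^2\le\Upsilon(s,t)\le\Upsilon(s^\star,t),$$
with equality at $s=s^\star$. The derivative of the left side at $s^\star$ is $-\nu w'(s^\star)$, so $w'(s^\star)=0$.

By uniqueness of minimizers, $J(t)=\Upsilon(s^\star,t)$ holds exactly when $w\ge0$ on $[0,t]$. Condition (3) says that $w''(s^\star\pm)\ge0$. It is therefore necessary, and it is sufficient by Lemma 3.3. □

Inequality (3) is the necessary condition (24) of [11], with $\theta_1^\star=\eta+\nu$ and $\theta_2^\star=-\nu$. Under Assumption 3.1 it can thus replace the functional inequality (22) in Theorem 3.11 of [11].

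**4. Fractional Brownian motion.** We now take $v(t)=|t|^{2H}$ with $H\in(0,1)$ and $H\ne1/2$. The Brownian case is solved in [11].

4.1. *Decay rate of the overflow probability.* Put
$$\gamma:=H-\tfrac12,\qquad\chi:=\frac{c_2}{c_1},\qquad a:=\frac{\sqrt\pi}{\Gamma(H+\frac12)\Gamma(1-H)}.$$
For $x>1$ define
$$D(x):=(x^2-1)^\gamma,\qquad F(x):=1-2\gamma a\int_x^\infty(z^2-1)^{\gamma-1}dz,\qquad\rho(x):=\frac{aD(x)}{F(x)},$$
and set $\rho(1):=1$. For $p,q\ge1$ write
$$X=\rho(q),\quad Y=\rho(p),\quad S=X+Y,\quad T=p+q,\quad\Pi=\frac{XY}{\rho((pq+1)/T)},$$
$$\Delta(p,q)=2\gamma S(q-X)+T(Y-\Pi),\qquad\Xi(p,q)=F(q)\Big(1-\frac\Pi S\Big),\qquad B=\gamma S^2+(1-H)T\Pi.$$
Thus $\Delta(q,p)=2\gamma S(p-Y)+T(X-\Pi)$, and
$$\Delta(p,q)+\Delta(q,p)=2(HST-\gamma S^2-T\Pi).\tag{4}$$

LEMMA 4.1. (a) *$F$ is positive and $\rho$ is continuous on $[1,\infty)$. For $x>1$ we have $1/x<\rho<x$ and $(x^2-1)\rho'=2\gamma\rho(x-\rho)$. If $\gamma>0$, then $F(1+)=0$.*

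(b) *$\Delta(1,\cdot)$ has exactly one zero $x_H$ in $(1,\infty)$, and it changes sign there.*

(c) *Let $\gamma<0$. On $[x_H,\infty)$ we have $2\rho(x)<x-1$, and*
$$G(x):=\frac{F(x)\Delta(1,x)}{(1+x)(1+\rho(x))}$$
*increases strictly from $0$ to $2H$.*

Define
$$\vartheta_H:=\frac{a\,(1+x_H)^{2H-1}}{2H(1-H)(1+\rho(x_H))^2}.$$
For $H<1/2$ let $\chi_H:=1-\Xi(1,x_H)$. For $H>1/2$ let
$$\chi_H:=Hy_F,\qquad y_F:=\min_{0<s\le1}\frac{2s}{1+s^{2H}-(1-s)^{2H}}<1.$$

THEOREM 4.2. *There are four regimes.*

(A) *If $H>1/2$ and $\chi\le\chi_H$, then $J=\frac12(b/(1-H))^{2-2H}(c_2/H)^{2H}$.*

(B) *If $H>1/2$ and $\chi>\chi_H$, exactly one pair $(p,q)\in(1,\infty)^2$ satisfies $\Delta(q,p)=0$ and $\Xi(p,q)=1-\chi$.*

(C) *If $H<1/2$ and $\chi<\chi_H$, put $p=1$. Exactly one $q>x_H$ satisfies $\Xi(1,q)=1-\chi$.*

(D) *If $H<1/2$ and $\chi\ge\chi_H$, then $J=\vartheta_H\,c_1^2\,t_0^{2-2H}$.*

*In regimes* (B) *and* (C),
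$$J=\frac{a\,B^{2H-1}}{2(1-H)\,(HS)^{2H}F(q)^{2-2H}}\;b^{2-2H}c_1^{2H}.\tag{5}$$

Regime (A) is the single-queue regime of [11].

Norros [13] showed that the busy period of fBm storage with unit service rate exceeds $t$ with probability $\exp(-(\vartheta+o(1))t^{2-2H})$. Here $\vartheta=\inf\{I(f):f(s)\ge s\text{ on }[0,1]\}$. The same constant governs the convergence to stationarity [10].

THEOREM 4.3. *For every $H\ne1/2$, $\vartheta=\vartheta_H$.*

As an illustration, $x_{3/4}\approx11.97$ and $\vartheta_{3/4}\approx0.504$, while $x_{1/4}\approx8.33$ and $\vartheta_{1/4}\approx0.523$.

THEOREM 4.4. *In regimes* (B), (C) *and* (D) *there are constants $0<C_1<C_2$ such that, for large $n$,*
$$-C_2\,n^{1/(2+2H)}\le\log\mathbb P(Q_{2,n}>nb)+nJ\le-C_1\,n^{1/(2+2H)}.$$

So, unlike in the single queue [4], the prefactor of $e^{-nJ}$ is not a power of $n$.

4.2. *Reduction by scaling.* For $y\le1$ let
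$$\varphi(y):=\inf\{I(f):f(1)-f(s)\ge y-s\text{ for all }s\in[0,1]\}.$$
This function is convex and nondecreasing, and it vanishes for $y\le0$. Weak compactness of balls in $R$ gives $\varphi(1)=\varphi(1-)$, and time reversal gives $\varphi(1)=\vartheta$.

By self-similarity, $J(t)=c_1^2t^{2-2H}\varphi(y)$ with $y=(b+c_2t)/(c_1t)$. Since $t=b/(c_1(y-\chi))$,
$$J=b^{2-2H}c_1^{2H}\inf_{\chi<y\le1}\frac{\varphi(y)}{(y-\chi)^{2-2H}}.\tag{6}$$
If the problem $\varphi(y)$ has a multiplier of mass $\theta_y>0$, put $\Theta(y):=y-(2-2H)\varphi(y)/\theta_y$.

LEMMA 4.5. *Suppose that $\Theta(y^\star)=\chi$, or that $y^\star=1$ and $\Theta(1)\le\chi$. Then $y^\star$ is the unique minimizer in (6).*

PROOF. Let $\Lambda$ be the multiplier at $y^\star$. A path that is feasible for $\varphi(y)$ satisfies
$$\langle f,f_\Lambda\rangle\ge\int(y-s)\Lambda(ds)=2\varphi(y^\star)+\theta_{y^\star}(y-y^\star).$$
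Put $\xi=(y-\chi)/(y^\star-\chi)$. Cauchy–Schwarz, the hypothesis and concavity give, in this order,
$$\sqrt{\frac{\varphi(y)}{\varphi(y^\star)}}\ \ge\ 1+\frac{\theta_{y^\star}(y-y^\star)}{2\varphi(y^\star)}\ \ge\ 1+(1-H)(\xi-1)\ \ge\ \xi^{1-H}.\tag{7}$$
The last inequality is strict unless $\xi=1$. □

4.3. *Explicit multipliers.* We work on $[-p,q]$, with the contact interval placed at $[-1,1]$. Let $\sigma=\sin(\pi\gamma)/\pi$. For $|z|>1$ define a measure on $(-1,1)$ and a function by
$$\beta_z(du):=\frac{\sigma D(|z|)}{(1-u^2)^{\gamma}\,|z-u|}\,du,\qquad h_z(x):=\int|x-u|^{2H}(\delta_z-\beta_z)(du).$$
Write $\zeta=|xz-1|/|x-z|$ and $k(x)=|x|^{2\gamma-1}$.

LEMMA 4.6. (a) *For $z>1$, the measure $\delta_z-\beta_z$ has mass $F(z)$ and first moment $zF(z)+\gamma aD(z)/(1-H)$.*

(b) *On $[-1,1]$, $h_z$ equals an affine function $l_z$ of slope $-2H\operatorname{sgn}(z)D(|z|)$. For $x>1$,*
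$$(h_z-l_z)(x)=|x-z|^{2H}F(\zeta)+\operatorname{sgn}(z)D(|z|)\big[(2Hx-z)F(x)-2\gamma aD(x)\big],$$
*where the first term is $0$ at $x=z$.*

(c) *If $\gamma>0$, then $k*\beta_z=k(\cdot-z)$ on $[-1,1]$, and $h_z''(x)=4\gamma H\,k(x-z)F(\zeta)$ for $|x|>1$, $x\neq z$.*

For $p,q>1$ put $\theta=a/F(q)$, $\eta=a/F(p)$ and
$$\mu_{p,q}:=\theta(\delta_q-\beta_q)-\eta(\delta_{-p}-\beta_{-p}).$$
This measure has mass zero and equals $\theta\delta_q-\Lambda_{p,q}$, where
$$\Lambda_{p,q}=\eta\delta_{-p}+\frac{\sigma}{(1-u^2)^{\gamma}}\Big(\frac X{q-u}-\frac Y{p+u}\Big)\mathbf 1_{\{|u|<1\}}\,du.\tag{8}$$
If $\gamma<0$, then (8) converges in total variation as $p\downarrow1$, with $\eta\to0$. We use this limit to define the case $p=1$, and the formulas below pass to the limit.

The function
$$W:=\tfrac12\theta(h_q-l_q)-\tfrac12\eta(h_{-p}-l_{-p})=\text{const}+HSx+\tfrac12\int|x-u|^{2H}\mu_{p,q}(du)$$
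vanishes on $[-1,1]$. Use Lemma 4.6(b), the identity $T^{2\gamma}D((pq+1)/T)=D(p)D(q)$, and reflection. This gives
$$W(q)=\tfrac12F(q)\Delta(p,q),\qquad W(-p)=-\tfrac12F(p)\Delta(q,p).$$
(For $p=1$, both $W(-1)$ and $\Delta(q,1)$ vanish.) By Lemma 4.6(a) and (4),
$$-\frac12\iint|x-u|^{2H}d\mu_{p,q}\,d\mu_{p,q}=\int(HSx-W)\,d\mu_{p,q}=aHS\Big(T+\frac{\gamma S}{1-H}\Big)-\frac a2\big(\Delta(p,q)+\Delta(q,p)\big)=\frac{aB}{1-H}.$$

Call $(p,q)$ *admissible* if $\Delta(q,p)=0$, $\Lambda_{p,q}\ge0$ and $W\ge0$ on $[-p,q]$. In that case, map $[-p,q]$ affinely onto $[0,1]$ and multiply $\Lambda_{p,q}$ by $T^{2H-1}/(HS)$. By (2) the result is a multiplier for $\varphi(y)$ with slack $W(Ts-p)/(HST)$, where
$$y=1-\frac{F(q)\Delta(p,q)}{2HST},\qquad\varphi(y)=\frac{aB}{2(1-H)(HS)^2T^{2-2H}},\qquad\theta_y=\frac{aT^{2H-1}}{HSF(q)}.\tag{9}$$
Using (4) again,
$$\Theta(y)=y-\frac{F(q)B}{HST}=1-\Xi(p,q).\tag{10}$$
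The next result shows that (9) determines $\varphi$ completely.

PROPOSITION 4.7. (a) *Let $H<1/2$. The pairs $(1,q)$ with $q\ge x_H$ are admissible, and (9) maps them bijectively onto $y\in(0,1]$.*

(b) *Let $H>1/2$. For each $y\in(0,1)$ the multiplier is unique. For $y\le y_F$ it is $y\delta_0$, and $\varphi(y)=y^2/2$. The pairs $p,q>1$ with $\Delta(q,p)=0$ are admissible, and (9) maps them bijectively onto $y\in(y_F,1)$.*

PROOF. (a) We have $\sigma<0$ and $2X<q-1$, so the density in (8) is positive. It is bounded near $1$, so $W'$ is continuous there and $W'(1)=0$. On $(1,q)$,
$$W'(x)=HS-H\theta(q-x)^{2\gamma}-H\int(x-u)^{2\gamma}\Lambda_{1,q}(du),$$
which is concave. Thus $W'$ can only change sign from positive to negative, and $W\ge\min(W(1),W(q))\ge0$. Finally $y=1-G(q)/(2H)$, so Lemma 4.1(c) gives the bijection.

(b) We proceed in three steps.

*Step 1: uniqueness.* The path $f_\Lambda$ is unique. Its expansion at infinity determines all moments of $\mu$, since $2H$ is not an integer. Hence it determines $\mu$. As $\Lambda(\{1\})=0$, it determines $\Lambda$.

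A multiplier concentrated at $0$ must be $y\delta_0$, with path $y(1+s^{2H}-(1-s)^{2H})/2$ on $[0,1]$. This path is feasible exactly when $y\le y_F$.

*Step 2: admissibility.* Let $\Delta(q,p)=0$, so that $W(-p)=0$. Put $g(\zeta)=(\zeta+1)/\rho(\zeta)$. This function is strictly increasing, because $\rho>1$ and Lemma 4.1(a) give $\rho'/\rho<1/(\zeta+1)$.

For $-p<x<-1$, Lemma 4.6(c) and the identity $D(\zeta)=D(|x|)D(|z|)|x-z|^{-2\gamma}$ give
$$W''(x)=\frac{2\gamma HaD(|x|)}{|x|+1}\Big(\frac{X}{q+1}\,g(\zeta_1)-\frac{Y}{p-1}\,g(\zeta_2)\Big),$$
where
$$\zeta_1=\frac{|x|q+1}{|x|+q}<|x|<\zeta_2=\frac{|x|p-1}{p-|x|}.$$
If $X/(q+1)\le Y/(p-1)$, then $W''<0$ on $(-p,-1)$, and so $W(-p)<0$. This is excluded. The bracket in (8) is therefore positive at $u=-1$, and it increases in $u$. Hence $\Lambda_{p,q}\ge0$.

Since $F(1+)=0$, $W''$ tends to $0$ at $\pm1$. Lemma 3.3 gives $W\ge0$, and Lemma 3.2 gives $W(q)>0$, so $y<1$. The support of the multiplier determines $(p,q)$. By Step 1, the map in (9) is thus injective, with values in $(y_F,1)$.

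*Step 3: surjectivity.* Let $y_F<y<1$. By Step 1 and Theorem 3.4, the multiplier has an atom at $0$, and its remaining part is nonzero and lives on an interval $[s_1,s_2]$ where $w=0$. If $s_1=s_2$, then $w''\to-\infty$ at that point, contradicting $w\ge0$. So we can map $[s_1,s_2]$ affinely onto $[-1,1]$. Then $\mu$ becomes $\theta'\delta_q-\eta'\delta_{-p}-\nu$, with $p,q>1$ and $\nu$ on $[-1,1]$.

Since $w=0$ on this interval, $k*\mu=0$ a.e. on it. By Lemma 4.6(c), the measure $\tau=\nu-\theta'\beta_q+\eta'\beta_{-p}$ satisfies $k*\tau=0$ a.e. on $[-1,1]$. For every $|z|>1$, Fubini's theorem gives
$$0=\int(k*\tau)\,d\beta_z=\int(k*\beta_z)\,d\tau=\int k(u-z)\,\tau(du).$$
Expanding at $z=\infty$ shows that all moments of $\tau$ vanish, so $\tau=0$.

As $\mu$ has mass zero, $\theta'F(q)=\eta'F(p)$. Thus $\mu$ is a positive multiple of $\mu_{p,q}$, and the slack is a positive multiple of $W$. The slack vanishes at $-p$, so $\Delta(q,p)=0$. □

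4.4. *Proofs of the main results.*

PROOF OF THEOREM 4.3. For $H<1/2$, apply (9) to $(1,x_H)$, where $y=1$.

Let $H>1/2$. By continuity and Lemma 4.1(b), there are solutions of $\Delta(q,p)=0$ with $q\downarrow1$ and $p\to x_H$. Along them $F(q)\to0$. Hence $y\to1$ and $\Theta(y)\to1$, and $\varphi(1)$ is the value of the expression in (9) at $(x_H,1)$.

In both cases $\Pi=\rho(x_H)=S-1$ and $\Delta(p,q)=\Delta(q,p)=0$. So (4) gives $B=HT(S-\Pi)=HT$, and $\varphi(1)=\vartheta_H$. □

PROOF OF THEOREM 4.2. In regime (A) we have $\Theta(y)=Hy$ for $y\le y_F$, so Lemma 4.5 applies with $y^\star=\chi/H$. In regime (D) we have $\Theta(1)=\chi_H\le\chi$, so it applies with $y^\star=1$.

In regime (C), $\Xi(1,q)=F(q)/(1+\rho(q))$ is continuous. It equals $1-\chi_H$ at $x_H$ and tends to $1$ at infinity. Hence a solution exists.

In regime (B), the first inequality in (7) shows that $\theta_y$ is locally bounded on $(0,1)$. Weak limits of multipliers are multipliers, and multipliers are unique, so $\theta_y$ and $\Theta$ are continuous. We have $\Theta(y_F)=\chi_H$, and $\Theta(y)\to1$ along the sequence in the previous proof. So $\Theta(y^\star)=\chi$ for some $y^\star\in(y_F,1)$. Proposition 4.7 and (10) turn this into a solution $(p,q)$.

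In both regimes, every solution gives the unique minimizer $y^\star$ of (6), by Lemma 4.5. It is therefore unique by Proposition 4.7. By (10), $y^\star-\chi=F(q)B/(HST)$. Inserting this and (9) into (6) gives (5). □

REMARK 4.8. In regimes (B) and (C) the optimal horizon is $t^\star=bHST/(c_1F(q)B)$. The most probable path equals $c_1s$ for $(p-1)t^\star/T\le s\le(p+1)t^\star/T$. In regime (D), $t^\star=t_0$.

PROOF OF THEOREM 4.4. The minimizer $y^\star$ and its multiplier $\Lambda^\star$ do not depend on $b$, and $J$ is proportional to $b^{2-2H}$. The positive constants $c,c',c'',C$ below are locally uniform in $b$. Fix a large $t_1$.

*Lower bound.* Let $\varepsilon=n^{-H/(2+2H)}$, and let $f$ be the optimal path for the level $b+3\varepsilon/\sqrt n$. If $|A-\sqrt nf|\le\varepsilon$ on $[0,t_1]$, then $Q(A/\sqrt n)>b$. By the Cameron–Martin formula and symmetry, this event has probability at least
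$$e^{-nI(f)}\,\mathbb P\Big(\sup_{[0,t_1]}|A|\le\varepsilon\Big).$$
Here $nI(f)\le nJ+C\sqrt n\,\varepsilon$, and the last probability is at least $\exp(-C\varepsilon^{-1/H})$ by [12]. Both error terms are of order $n^{1/(2+2H)}$.

*Upper bound for fixed $t$.* By (8), $\Lambda^\star$ dominates $c\,ds$ on some interval $U\subset(0,1)$. Let $t\ge t_0$, $y=(b+c_2t)/(c_1t)$ and $u=\sqrt n\,c_1t^{1-H}$, and put
$$V(s)=t^{-H}(A(t)-A(ts))-u(y-s).$$
The event $E_t$ that $A/\sqrt n$ satisfies (1) is $\{V\ge0\text{ on }[0,1]\}$. Set
$$\lambda=u\Big(1+\frac{\theta_{y^\star}(y-y^\star)}{2\varphi(y^\star)}\Big).$$
Since $t\xi=t^\star$, (7) gives $\lambda\ge\lambda^\star:=\sqrt n\,c_1(t^\star)^{1-H}$. Hence $\varphi(y^\star)\lambda^2\ge nJ$.

The variable $\int V\,d\Lambda^\star$ is normal, with mean $-2\varphi(y^\star)\lambda$ and variance $2\varphi(y^\star)$. On $E_t$ it is at least $c\int_U|V|$. Exponential tilting changes only the mean of $V$, so
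$$\mathbb P(E_t)\le\mathbb E\,e^{\lambda\int Vd\Lambda^\star-\lambda c\int_U|V|}\le e^{-nJ}\sup_g\mathbb E\exp\Big(-\lambda^\star c\int_U|A(1-s)+g(s)|\,ds\Big),$$
where $g$ runs over the continuous functions.

The last integral dominates an average of Riemann sums with mesh $\delta$ and $N=\lfloor|U|/\delta\rfloor$ terms. By Jensen's inequality it suffices to treat one such sum. By the moving-average representation of fBm, each sampled value, given the earlier ones, is normal with standard deviation at least $c'\delta^H$. A normal variable $Z$ with standard deviation $d$ satisfies $\mathbb Ee^{-\kappa|Z|}\le1/(\kappa d)$. So the expectation is at most $(\lambda^\star cc'\delta^{1+H})^{-N}$. Choosing $\delta$ to make the bracket equal to $e$ gives
$$\mathbb P(E_t)\le\exp\big(-nJ-c''n^{1/(2+2H)}\big)\qquad\text{uniformly in }t\ge t_0.\tag{11}$$

*Union over $t$.* The union of the $E_t$ over $t>t_1$ implies $\sup_{t\ge t_1}A(t)/t\ge\sqrt n\,c_2$. By self-similarity and the Borell–TIS inequality, this has probability at most $e^{-n(J+1)}$ if $t_1$ is large.

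Cover $[t_0,t_1]$ by a grid of mesh $n^{-2/H}$. Outside an event of probability at most $e^{-cn^3}$, $A$ oscillates by at most $n^{-1/2}$ on every cell. Then $E_t$ implies the corresponding event at the preceding grid point, with $b$ replaced by $b-1/n$. This changes $nJ$ by $O(1)$. Summing (11) over the polynomially many grid points completes the proof. □

**5. Priority queues.** The function $\varphi$ also solves the priority model of [11], Section 5. A link of rate $nc$ serves $n$ high-priority and $n$ low-priority sources, all independent, with mean rates $\mu_h$ and $\mu_\ell$ satisfying $\mu_\ell\ge0$ and $\mu_h+\mu_\ell<c$. The centered high-priority sources are fBms with $H\neq1/2$. The centered low-priority sources are as in Section 2.1, with an arbitrary variance function $v_\ell$.

Put $c_1=c-\mu_h$ and $c_2=c_1-\mu_\ell$. The low-priority content is distributed as $nQ_p(A_h/\sqrt n,A_\ell/\sqrt n)$, where
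$$Q_p(f_h,f_\ell)=\sup_{t\ge0}(f_h(t)+f_\ell(t)-c_2t)-\sup_{s\ge0}(f_h(s)-c_1s).$$

THEOREM 5.1. *With $\varphi$ given by Proposition 4.7 and (9), the probability that the low-priority content exceeds $nb$ has decay rate*
$$J_p=\inf_{t>0,\ 0<y<1}\Big\{c_1^2t^{2-2H}\varphi(y)+\frac{(b+c_2t-c_1ty)_+^2}{2v_\ell(t)}\Big\}.$$

PROOF. The functional $Q_p$ is continuous for the norm $\sup_t|f(t)|/(1+|t|)$ on paths of sublinear growth. By Schilder's theorem ([11], Theorem 2.3), it suffices to bound the cost of $\{Q_p\ge b\}$ from below and that of $\{Q_p>b\}$ from above.

Suppose that $Q_p\ge b$, with the first supremum attained at $t$. Then $t>0$. Define $y\le1$ by $c_1ty=\inf_{s\ge0}(f_h(t)-f_h(s)+c_1s)$. Then $f_h$ costs at least $c_1^2t^{2-2H}\varphi(y)$, and $f_\ell(t)\ge b+c_2t-c_1ty$. Values $y\le0$ can be replaced by $0$, and $\varphi$ is continuous on $[0,1]$. So the total cost is at least $J_p$.

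Conversely, fix $t>0$ and $y\in(0,1)$. The optimal path for $\varphi(y)$ also satisfies its constraint for $s>1$. Indeed, $w(1)>0$, and for $x>1$
$$w'(x)=1+H\int\big((x-1)^{2\gamma}-(x-u)^{2\gamma}\big)\Lambda(du).$$
If $\gamma<0$, this is positive. If $\gamma>0$, it is increasing in $x$, and $w'(1)>0$: for $y\le y_F$ it equals $1-Hy$, and for $y>y_F$ see the proof of Theorem 3.4.

Let $f_h$ be this path, rescaled to the horizon $t$. Let $f_\ell$ be the cheapest path with $f_\ell(t)=(b+c_2t-c_1ty)_++\varepsilon$. Then $Q_p>b$. Now let $\varepsilon\downarrow0$. □

## APPENDIX

PROOF OF LEMMA 4.1. (a) We have
$$F(x)=a\Big(xD(x)-2H\int_1^xD(z)\,dz\Big).$$
For $\gamma>0$, both sides have the same derivative and vanish at $1$, by Euler's beta integral. The identity extends to $\gamma<0$ by analyticity in $\gamma$. Positivity of $F$ is now clear for either sign of $\gamma$.

It follows that $1/\rho=x-2HD(x)^{-1}\int_1^xD$. Hence $\rho=1+O(x-1)$ near $1$, and $\rho>1/x$. The inequality $\rho<x$ is equivalent to $2H\int_1^xD<(x^2-1)D/x$, which follows by comparing derivatives. Finally $(x^2-1)F'=2\gamma\rho F$, which gives the equation for $\rho$.

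(b), (c) We have
$$G=F\cdot\Big(\frac{2\gamma(x-\rho)}{1+x}+\frac{1-\rho}{1+\rho}\Big).$$
The two differential equations give
$$(x^2-1)G'=-2\gamma F\,\frac{(x-1-2\rho)\,(2x\rho-1-\rho^2)}{(1+x)(1+\rho)^2}.$$
The factor $2x\rho-1-\rho^2=(x\rho-1)+\rho(x-\rho)$ is positive. The factor $x-1-2\rho$ is negative near $1$, and it is positive for large $x$ because $\rho\sim ax^{2\gamma}$. At each of its zeros its derivative is $1-\gamma>0$. So it has exactly one zero $x_1$.

Moreover $G(1+)=0$, and $G(\infty)$ equals $2\gamma-1$ if $\gamma>0$ and $2H$ if $\gamma<0$. Thus $\operatorname{sgn}(\gamma)G$ increases from $0$ on $(1,x_1)$ and then decreases to a negative limit. It has exactly one zero $x_H$, and $x_H>x_1$. All claims follow. □

PROOF OF LEMMA 4.6. First let $\gamma>0$. We use the classical formula for the Riesz equilibrium potential of an interval [2, 6]:
$$\sigma\int_{-1}^1\frac{k(x-u)}{(1-u^2)^{\gamma}}\,du=\begin{cases}1,&|x|\le1,\\1-F(|x|),&|x|>1.\end{cases}$$
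The map $M(u)=(zu-1)/(u-z)$ preserves $[-1,1]$ and satisfies
$$1-M(u)^2=\frac{(z^2-1)(1-u^2)}{(u-z)^2},\qquad|M(x)-M(u)|=\frac{(z^2-1)|x-u|}{|x-z||u-z|}.$$
Evaluate the potential at $M(x)$ and substitute $M(u)$ for $u$. This shows that $k*\beta_z(x)$ equals $k(x-z)$ for $|x|\le1$, and $k(x-z)(1-F(\zeta))$ for $|x|>1$. Part (c) follows, and $h_z$ is affine on $[-1,1]$.

Letting $x\to\infty$ gives the mass in (a). The first moment follows by writing $u=z-(z-u)$ and using $\sigma\int_{-1}^1(1-u^2)^{-\gamma}du=\gamma a/(1-H)$.

For $x>1$, differentiation gives
$$\operatorname{sgn}(x-z)|x-z|^{2\gamma}\,\partial_xF(\zeta)=-\operatorname{sgn}(z)D(|z|)F'(x).$$
So the right side in (b) has first derivative
$$2H\big[\operatorname{sgn}(x-z)|x-z|^{2\gamma}F(\zeta)+\operatorname{sgn}(z)D(|z|)F(x)\big]\tag{12}$$
and second derivative $4\gamma H\,k(x-z)F(\zeta)$. It is $C^1$ and vanishes at $x=1$ together with (12). Hence it equals $h_z-l_z$.

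For $z>1$ and $x\to\infty$ we have $h_z'(x)=2HF(z)x^{2\gamma}+o(1)$, whereas (12) equals $2HF(z)x^{2\gamma}+2HD(z)+o(1)$. This gives the slope of $l_z$. The case $z<-1$ follows by reflection.

Finally, write $l_z(x)=h_z(0)-2H\operatorname{sgn}(z)D(|z|)\,x$. For fixed $x$ and $z$, both sides of each identity in (a) and (b) are then analytic in the strip $|\operatorname{Re}\gamma|<1/2$. So the identities also hold for $\gamma<0$. □
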